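\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CP}{\mathbb{C}P^\infty}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Susp}{\Sigma^\infty_+}

\begin{document}

\title{Symmetric functions and power operations on the homology of $BU$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's formulas for the power operations on the
indecomposables of $E_0(BU)$ at $p=2$, where $E$ is $KU$ or Rezk's Morava
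$E$-theory of height $2$. When $E_0(BU)$ is viewed as a ring of symmetric
functions, the additive power operation substitutes one quadratic rational
function into each variable. This determines the whole operation, decomposable
terms included, and Li's formulas are its values on power sums.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a $2$-periodic even $\EE_\infty$ ring. Direct sum of vector bundles
makes $E[BU]=E\otimes\Susp BU$ an $\EE_\infty$ ring, so power operations act on
$E_0(BU)=E_0[b_1,b_2,\ldots]$. Li \cite{Li} recently computed the additive $C_2$
power operation $P$ on the classes $b_n$, modulo decomposables, for complex
$K$-theory and for the height $2$ Morava $E$-theory $E_2$ of \cite{Rez08}. The
purpose of this paper is to derive both results from a single factorization.

\subsection{Power operations on $KU[BU]$ and $E_2[BU]$}

Regard the $b_n$ as symmetric functions by writing
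$1+b_1x+b_2x^2+\cdots=\prod_\alpha(1-t_\alpha x)$. For $E_2$, the operation $P$
has coefficients in $\ZZ_2[[a]][d]/(d^3-ad-2)$, and we write
$P=Q_0+Q_1d+Q_2d^2$ and $Q_0(f)=f^2+2\theta(f)$. We prove the following.

\begin{thm*}[Theorems \ref{thm:ku} and \ref{thm:E2}, exact version]
For every symmetric function $f\in\ZZ[b_1,b_2,\ldots]$,
\[
P(f)=f\bigl(g(t_1),g(t_2),\ldots\bigr),\qquad\text{where}\quad
g(t)=\begin{cases}
-t^2/(1-2t)&\text{for }KU,\\
t(t+d^2)/(1-dt)&\text{for }E_2.
\end{cases}
\]
\end{thm*}

The $n$th power sum is $-nb_n$ modulo decomposables. So the coefficient of $b_i$
in $P(b_n)$ is $i/n$ times the coefficient of $t^i$ in $g(t)^n$, and the
binomial theorem gives Li's formulas. We state these in full in
Section~\ref{sec:results}. Here is the reduction of the height $2$ result.

\begin{thm*}[Corollary \ref{cor:mod}; due to Li]
For $E_2$, modulo $(2,a)$ and decomposables,
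\[
\theta(b_n)=b_{2n}+\tbinom{n+2}{2}b_{2n+3},\qquad
Q_1(b_n)=b_{2n+1},\qquad
Q_2(b_n)=b_{2n-1}+(n+1)b_{2n+2}.
\]
\end{thm*}

\subsection{Relation to earlier work}

The proof in \cite{Li} has three stages, and we replace each of them.

First, Li obtains a product formula for $P(\sum b_nx^n)$ by carrying Quillen's
computation for periodic complex bordism $MP$ through $MP\otimes MP$,
$MP[BU\times\ZZ]$, and $MP[BU]$, using level structures and the $\EE_\infty$ Thom
isomorphism. We read the formula off from the regular representation of $C_p$
(Proposition~\ref{prop:norm}). We claim no novelty for this idea: as Li notes,
Rezk \cite[Theorem 4.9]{Rez15} treats $\coprod BU(n)$ by means of characteristic
classes of vector bundles.

Second, at height $2$, Li quotes an identity for translation by a point of order
$2$, which Schumann \cite[Remark 3.3.3]{Sch} established by calculating with the
group law of Rezk's elliptic curve. Li locates most of the work in this identity
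and asks for a theoretical proof \cite[\S5.2]{Li}. We give one in
Lemma~\ref{lem:translation}. The identity is the classical formula for adding a
half-period to the argument of $\wp$ \cite[\S20.33]{WW}, with the pole moved away
from the origin, and the usual divisor argument proves it.

Third, Li discards decomposables and solves for $P(b_n)$ with Waring's formula.
We factor the product formula instead, which solves it exactly
(Theorem~\ref{thm:subst}). We have not found this description of $P$ in the
literature. Power sums have long been known to be convenient for Dyer--Lashof
operations on the mod $p$ homology of $BU$; see Kochman \cite{Koc} and Baker
\cite{Bak}.

Like \cite{Li}, we start from Rezk's description of $E_2$ itself
(Fact~\ref{fact:rezk}), and we keep Li's use of the series $1/(1-ay^2-2y^3)$ to
expand powers of $d$. The statements about $MP$ and the application to $BSU$ in
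\cite{Li} are not needed or discussed here. At height $1$ there is also earlier
work: Snaith \cite{Sna} computed operations with mod $p$ coefficients, Laures
\cite[Theorem C]{Lau} found a version of the product formula, and Reeker
\cite{Ree} used it to compute $\theta(b_n)$ modulo small powers of $2$.

\section{Preliminaries}

\subsection{Power operations}

Let $R$ be an $\EE_\infty$ ring and $X$ a space. The $C_p$ power operation sends
a class $f\colon\Susp X\to R$ to the composite
\[
\Susp(X\times BC_p)\longrightarrow(\Susp X)^{\otimes p}_{hC_p}
\xrightarrow{\ f^{\otimes p}\ }R^{\otimes p}_{hC_p}\longrightarrow R,
\]
whose outer maps are the diagonal and the multiplication. Modulo the transfer
ideal it is a ring homomorphism
\[P\colon R^0(X)\to R^0(X\times BC_p)/I_\tr,\]
natural in $X$ and $R$ \cite[Chapter VIII]{BMMS}.

Let $E$ be a $2$-periodic even $\EE_\infty$ ring with coordinate
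$x\in\widetilde E^0(\CP)$ and formal group law $F$. Let $L$ be the tautological
line bundle on $\CP$, let $\lambda$ be the line bundle on $BC_p$ given by a
faithful character, and put $z=x(\lambda)$. For an $\EE_\infty$ $E$-algebra $R$,
\[R^0(\CP\times BC_p)/I_\tr=\bigl(R^0(BC_p)/I_\tr\bigr)[[x]].\]
We write $x'=P(x)$. By naturality, this series is computed in $E$ and has no
constant term. If $R$ is even and $R_0$ is torsion-free, then
$R^0(BC_p)/I_\tr=R_0[[z]]/\langle p\rangle(z)$, where
$\langle p\rangle(z)=[p](z)/z$ \cite[Lemma 5.7 and Remark 6.15]{HKR}.

The generators $b_n$ of $E_0(BU)$ are the images, under $L-1\colon\CP\to BU$, of
the basis dual to the powers of $x$. Equivalently, $L-1$ defines the class
\[h(x)=\sum_{n\geq0}b_nx^n\in E[BU]^0(\CP),\qquad b_0=1.\]

\subsection{Symmetric functions}

For a ring $S$, let $S[[b]]$ be the ring of all formal $S$-linear combinations of
monomials in $b_1,b_2,\ldots$. We write $\equiv$ for equality modulo
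decomposables, that is, for equality of constant and linear terms. Setting
\begin{equation}\label{eq:roots}
h(y)=\prod_{\alpha\geq1}(1-t_\alpha y)
\end{equation}
identifies $S[[b]]$ with the ring of symmetric power series in $t_1,t_2,\ldots$
\cite[I.2]{Mac}. The power sums $s_n=\sum_\alpha t_\alpha^n$ lie in
$\ZZ[b_1,b_2,\ldots]$, and the logarithmic derivative of \eqref{eq:roots} shows
that
\begin{equation}\label{eq:newton}
s_n\equiv-nb_n.
\end{equation}

Suppose that $E_0$ is torsion-free and $S=E^0(BC_p)/I_\tr$. Collecting the
coefficient of each monomial in the $b_n$ gives a ring map
\[
E[BU]^0(BC_p)/I_\tr=E_0[b_1,b_2,\ldots][[z]]/\langle p\rangle(z)
\longrightarrow S[[b]].
\]
It is injective, because dividing a series by $\langle p\rangle(z)=p+\cdots$ does
not change its order in $z$. We may therefore compute $P(b_n)$ in $S[[b]]$, and
all infinite sums below are read there.

\section{Operations on homology}

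\subsection{The product formula}

\begin{prop}\label{prop:norm}
For every $2$-periodic even $\EE_\infty$ ring $E$ and every prime $p$,
\[
\sum_{n\geq0}P(b_n)(x')^n=\prod_{k=0}^{p-1}\frac{h(x+_F[k](z))}{h([k](z))}.
\]
\end{prop}

\begin{proof}
For a virtual bundle $V\colon X\to Y=BU\times\ZZ$, let $N(V)$ be the composite
\[X\times BC_p\to(X^p)_{hC_p}\to(Y^p)_{hC_p}\to Y,\]
where the last map is direct sum. If $V$ is a vector bundle, then $N(V)$ is
$V^{\oplus p}$ with $C_p$ permuting the summands, which is
$V\otimes(1+\lambda+\cdots+\lambda^{p-1})$. Moreover $N$ is additive, since the
sum $Y\times Y\to Y$ is an $\EE_\infty$ map. Hence
\[N(L-1)=\sum_{k=0}^{p-1}\bigl((L\lambda^k-1)-(\lambda^k-1)\bigr).\]

For $V$ of rank $0$, let $[V]\in E[BU]^0(X)$ be the class
$\Susp X\to\Susp BU\to E[BU]$. The second arrow is an $\EE_\infty$ map, and the
multiplication on $\Susp BU$ is induced by direct sum. So $[V+W]=[V][W]$ and
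$P[V]=[N(V)]$. Since $[L-1]=h(x)$, we have $[M-1]=h(x(M))$ for every line bundle
$M$. Thus $P(h(x))=[N(L-1)]$ is the right side of the formula.

Finally, $P$ is a ring homomorphism which carries multiples of $x^m$ to multiples
of $x^m$. It can therefore be applied to $h(x)$ term by term, giving the left
side.
\end{proof}

\begin{rmk}
With $L$ in place of $L-1$, the same proof gives the formula of
\cite[\S3.1.4]{Li} for $E[BU\times\ZZ]$: the class $\gamma(x)=[L]$ satisfies
$P(\gamma(x))=\prod_k\gamma(x+_F[k](z))$.
\end{rmk}

\subsection{The power operation as a substitution}

From now on $p=2$. Put $S=E^0(BC_2)/I_\tr$ and $w=x+_Fz\in S[[x]]$. We assume
that $E_0$ is torsion-free, that $S$ is a domain of characteristic $0$, and that
$x'\neq0$; this will be the case in both examples. We write $[t^i]$ for the
coefficient of $t^i$.

\begin{theorem}\label{thm:subst}
Suppose that $g(t)\in tS[[t]]$ satisfies
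\begin{equation}\label{eq:factor}
(1-xt)(1-wt)=(1-zt)\bigl(1-x'g(t)\bigr).
\end{equation}
Then $P(f)=f(g(t_1),g(t_2),\ldots)$ for all $f\in\ZZ[b_1,b_2,\ldots]$, and for
$n\geq1$,
\begin{equation}\label{eq:linear}
P(b_n)\equiv\sum_{i\geq1}\frac in\bigl([t^i]g(t)^n\bigr)\,b_i.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:norm}, \eqref{eq:roots}, and \eqref{eq:factor},
\[
\sum_{n\geq0}P(b_n)(x')^n=\frac{h(x)h(w)}{h(z)}
=\prod_\alpha\frac{(1-xt_\alpha)(1-wt_\alpha)}{1-zt_\alpha}
=\prod_\alpha\bigl(1-g(t_\alpha)x'\bigr).
\]
The lowest nonzero coefficient of $x'$ is not a zero divisor in $S[[b]]$, so we
may compare coefficients of $(x')^n$. This proves the first claim for $f=b_n$,
and hence for all $f$. In particular,
\[P(s_n)=\sum_\alpha g(t_\alpha)^n=\sum_{i\geq1}\bigl([t^i]g(t)^n\bigr)s_i.\]
Since $g(0)=0$, the substitution takes decomposables to decomposables. Now apply
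\eqref{eq:newton} to both sides and divide by $-n$.
\end{proof}

\section{Results for $KU[BU]$ and $E_2[BU]$}\label{sec:results}

It remains to find $g$ and expand its powers. Binomial coefficients $\binom mk$
are taken to be zero unless $0\leq k\leq m$.

\subsection{Height 1: $KU[BU]$}

Take $E=KU$ and $x=1-L$. Then $x+_Fz=x+z-xz$ and $S=\ZZ[[z]]/(2-z)=\ZZ_2$. Define
$\theta$ by $P(f)=f^2+2\theta(f)$.

\begin{theorem}\label{thm:ku}
On $\ZZ[b_1,b_2,\ldots]$, the operation $P$ is substitution of
$g(t)=-t^2/(1-2t)$. Consequently, as in \cite[\S5.1]{Li},
\[
\theta(b_n)\equiv\sum_{i\geq n}(-1)^n2^{i-n-1}
\left[\binom in+\binom{i-1}{n-1}\right]b_{n+i},
\]
and this reduces to $b_{2n}+b_{2n+1}$ modulo $2$.
\end{theorem}

\begin{proof}
The power operation of $KU$ sends a vector bundle to its tensor square, with
$C_2$ exchanging the factors \cite{Ati}. For a line bundle this action is
trivial, so $x'=1-L^2=x(2-x)$. As $z=2$, we have $w=2-x$. Hence
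\[(1-xt)(1-wt)=1-2t+x't^2,\]
which is \eqref{eq:factor} for the stated $g$. By the binomial theorem,
$[t^{n+i}]g(t)^n=(-1)^n2^{i-n}\binom{i-1}{n-1}$. Since
$\frac{n+i}{n}\binom{i-1}{n-1}=\binom in+\binom{i-1}{n-1}$, the formula is half
of \eqref{eq:linear}. Its first two coefficients are $\pm1$ and $\pm(2n+1)$, and
the others are even.
\end{proof}

\subsection{Height 2: $E_2[BU]$}

Let $C$ be the elliptic curve
\[YZ(Y+Z+aX)=X^3\]
over $\ZZ_2[[a]]$, with origin $O=[0:1:0]$. Let $E=E_2$ be the Morava $E$-theory
of its formal group, so that $E_0=\ZZ_2[[a]]$. Following Rezk, we use the
coordinate $u=X/Y$ and write $u,u',d$ in place of $x,x',z$. We need the following
description of the power operation of $E$ itself.

\begin{fact}[{\cite[\S\S3--4]{Rez08}}]\label{fact:rezk}
We have $S=E_0[d]/(d^3-ad-2)$, and the point $Q=[d:1:-d^3]\in C(S)$ has order
$2$. The series $w=u+_Fd$ is the expansion at $O$ of the function
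$A\mapsto u(A+Q)$ on $C$, and
\[u'=-uw.\]
\end{fact}

The ring $S$ is a domain, since $E_0$ is factorial and the monic cubic is
irreducible modulo $a$. It is free over $E_0$ on $1,d,d^2$, so we can write
$P=Q_0+Q_1d+Q_2d^2$. As in \cite{Rez08}, $\theta$ is defined by
$Q_0(f)=f^2+2\theta(f)$.

\begin{theorem}\label{thm:E2}
On $\ZZ[b_1,b_2,\ldots]$, the operation $P$ is substitution of
$g(t)=t(t+d^2)/(1-dt)$. Consequently, as in \cite[\S5.2]{Li},
\[
\theta(b_n)\equiv b_{2n}+B_3(n),\qquad Q_1(b_n)\equiv B_1(n),\qquad
Q_2(b_n)\equiv B_2(n),
\]
where
\[
B_r(n)=\sum_{i\geq1}b_i
\sum_{\substack{j,k,\ell\geq0\\3j+2k+3\ell+r=n+i}}
\left[\binom{i-j}{j}+\binom{i-j-1}{j-1}\right]\binom{i-2j}{n-j}
\binom{k+\ell}{\ell}a^k2^\ell.
\]
\end{theorem}

To obtain \eqref{eq:factor} we need the sum $u+w$ as well as the product $uw$.
The next lemma supplies it. Solved for $w$, it is Schumann's identity
$w=(d-u)/(1+d^2u)$.

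\begin{lemma}\label{lem:translation}
We have $(1+d^2u)(1+d^2w)=1+d^3$. Equivalently, $u+w=d+d^2u'$.
\end{lemma}

\begin{proof}
Work over the fraction field of $S$, and let $T=[0:0:1]$. The line $X=dY$ meets
$C$ in the three points $T$, $Q$, and $[d:1:1]$. The equation of $C$ is symmetric
in $Y$ and $Z$, so the line $X=dZ$ meets $C$ in $O$, $[d:-d^3:1]$, and $[d:1:1]$.
Collinear triples sum to zero, so $T+Q=[d:-d^3:1]$. Thus the function
$\phi=1+d^2u$ vanishes at $T+Q$.

The only pole of $\phi$ is a double pole at $T$, because $Y=0$ cuts out the
divisor $3(T)$, while $X=0$ cuts out $T$ and two other points. The zeros and the
poles of a function have the same sum in $C$ \cite[Corollary III.3.5]{Sil}, so
the second zero of $\phi$ is $T-Q=T+Q$. Hence
\[\operatorname{div}\phi=2(T+Q)-2(T).\]
Translation by $Q$ negates this divisor, so $\phi(A)\phi(A+Q)$ is constant. Its
value at $A=O$ is $1+d^3$. This is the first identity. For the second, expand,
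cancel $d^2$, and use $u'=-uw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E2}]
By Fact~\ref{fact:rezk} and Lemma~\ref{lem:translation},
\[(1-ut)(1-wt)=1-dt-u'\,t(t+d^2).\]
This is \eqref{eq:factor} for the stated $g$, so Theorem~\ref{thm:subst} applies.

Expand $g(t)^n=t^n(t+d^2)^n(1-dt)^{-n}$, taking $t^j$ from the second factor and
$t^{i-n-j}$ from the third. Then \eqref{eq:linear} becomes
\begin{equation}\label{eq:expanded}
P(b_n)\equiv\sum_{\substack{0\leq j\leq n\\ i\geq n+j}}c_{ij}\,d^{\,n+i-3j}\,b_i,
\qquad
c_{ij}=\frac in\binom nj\binom{i-j-1}{n-1}
=\frac{i\,(i-j-1)!}{j!\,(n-j)!\,(i-n-j)!}.
\end{equation}
In this range the square bracket in $B_r(n)$ equals $\frac{i}{i-j}\binom{i-j}{j}$,
so its product with $\binom{i-2j}{n-j}$ is $c_{ij}$. Outside this range
$\binom{i-2j}{n-j}=0$.

The exponent $n+i-3j=2(n-j)+(i-n-j)$ is zero only for $(i,j)=(2n,n)$, and that
term is $2b_{2n}$. For the positive powers of $d$, the relation $d^3=ad+2$ gives
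\[
\sum_{m\geq1}d^my^m=\frac{dy+d^2y^2+2y^3}{1-ay^2-2y^3}
=(dy+d^2y^2+2y^3)\sum_{k,\ell\geq0}\binom{k+\ell}{\ell}a^k2^\ell y^{2k+3\ell},
\]
where the first equality is checked by clearing the denominator. Inserting these
values of $d^m$ in \eqref{eq:expanded}, we obtain
\[P(b_n)\equiv2\bigl(b_{2n}+B_3(n)\bigr)+B_1(n)\,d+B_2(n)\,d^2.\]
Since $b_n^2\equiv0$, the three formulas follow.
\end{proof}

\begin{cor}\label{cor:mod}
Modulo $(2,a)$,
\[
\theta(b_n)\equiv b_{2n}+\tbinom{n+2}{2}b_{2n+3},\qquad
Q_1(b_n)\equiv b_{2n+1},\qquad
Q_2(b_n)\equiv b_{2n-1}+(n+1)b_{2n+2}.
\]
\end{cor}

\begin{proof}
Only the terms of $B_r(n)$ with $k=\ell=0$ survive. For these,
$2(n-j)+(i-n-j)=r\leq3$, so $j$ is $n$ or $n-1$. Evaluating $c_{ij}$, we find that
$B_1(n)$, $B_2(n)$, and $B_3(n)$ reduce to
\[
(2n+1)b_{2n+1},\qquad(2n-1)b_{2n-1}+(n+1)^2b_{2n+2},\qquad
2n^2b_{2n}+\tfrac{2n+3}{3}\tbinom{n+2}{2}b_{2n+3},
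\]
respectively. Now read the coefficients modulo $2$.
\end{proof}

The number $\binom{n+2}{2}$ is odd exactly when $n$ is $0$ or $1$ modulo $4$, so
this recovers the table in \cite[\S1.2]{Li}.

\begin{thebibliography}{BMMS86}

\bibitem[Ati66]{Ati}
M.~F. Atiyah, \emph{Power operations in $K$-theory}, Quart. J. Math. \textbf{17}
(1966), 165--193.

\bibitem[Bak13]{Bak}
A.~Baker, \emph{Power operations and coactions in highly commutative homology
theories}, arXiv:1309.2323.

\bibitem[BMMS86]{BMMS}
R.~R. Bruner, J.~P. May, J.~E. McClure, and M.~Steinberger, \emph{$H_\infty$ ring
spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem[HKR00]{HKR}
M.~J. Hopkins, N.~J. Kuhn, and D.~C. Ravenel, \emph{Generalized group characters
and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13}
(2000), 553--594.

\bibitem[Koc73]{Koc}
S.~O. Kochman, \emph{Homology of the classical groups over the Dyer--Lashof
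algebra}, Trans. Amer. Math. Soc. \textbf{185} (1973), 83--136.

\bibitem[Lau03]{Lau}
G.~Laures, \emph{An $E_\infty$ splitting of spin bordism}, Amer. J. Math.
\textbf{125} (2003), 977--1027.

\bibitem[Li26]{Li}
C.~Li, \emph{Level structures and cyclic power operations on the homology of
$\EE_\infty$ spaces}, arXiv:2607.18670.

\bibitem[Mac95]{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford
University Press, 1995.

\bibitem[Ree09]{Ree}
H.~Reeker, \emph{On $K(1)$-local $SU$-bordism}, dissertation,
Ruhr-Universit\"at Bochum, 2009.

\bibitem[Rez08]{Rez08}
C.~Rezk, \emph{Power operations for Morava $E$-theory of height $2$ at the prime
$2$}, arXiv:0812.1320.

\bibitem[Rez15]{Rez15}
C.~Rezk, \emph{Elliptic cohomology and elliptic curves}, Felix Klein Lectures,
Bonn, 2015.

\bibitem[Sch14]{Sch}
N.~Schumann, \emph{$K(2)$-local power operations in Lubin--Tate cohomology},
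dissertation, 2014. Cited as quoted in \cite[\S5.2]{Li}.

\bibitem[Sil09]{Sil}
J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate
Texts in Math. 106, Springer, 2009.

\bibitem[Sna75]{Sna}
V.~P. Snaith, \emph{Dyer--Lashof operations in $K$-theory}, in Topics in
$K$-theory, Lecture Notes in Math. 496, Springer, 1975.

\bibitem[WW27]{WW}
E.~T. Whittaker and G.~N. Watson, \emph{A course of modern analysis}, 4th ed.,
Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
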